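\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=1in]{geometry}

\newcommand{\eps}{\varepsilon}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\D}{\mathcal{D}_R}
\newcommand{\B}{\mathcal{B}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Gnan}{\mathcal{G}(N;\alpha,\nu)}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\numberwithin{equation}{section}

\title{Typical distances in hyperbolic random graphs:\\ the limit law and the critical point}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the distance between two uniformly chosen vertices of the hyperbolic random graph of Krioukov et al., with $N$ vertices and parameters $\alpha,\nu$. For $1/2<\alpha<1$, Abdullah, Bode and Fountoulakis found this distance up to an error $o(\log\log N)$. We remove the error: with probability tending to one, the distance equals an explicit function of $N$ and of two independent copies of a fixed random variable. In particular, its fluctuations are tight. We then treat the boundary case $\alpha=1$. We prove that a giant component exists if and only if $\nu\ge\sqrt2\,\pi$, which identifies the critical value and confirms a conjecture of Fountoulakis and M\"uller. Typical distances are asymptotic to a constant multiple of $\log N$ above the critical value, and have order $\log N\log\log N$ at it.
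\end{abstract}

\section{Introduction}

A network is called a \emph{small world} if two typical vertices are joined by a path that is very short compared with the size of the network. In random graphs with power law degrees, the length of this path depends on the exponent of the power law. Chung and Lu~\cite{CL} showed in their model that it has order $\log\log N$ for exponents between 2 and 3, and order $\log N/\log\log N$ for exponent 3.

For the configuration model with exponent between 2 and 3, much finer results are available. Van der Hofstad, Hooghiemstra and Znamenski~\cite{HHZ} proved that the fluctuations around the leading term are tight and converge along subsequences. Van der Hofstad and Komj\'athy~\cite{HK1} later expressed the distance through the growth rates of the neighbourhoods of the two vertices. Both proofs use that the graph is locally a tree. This fails in geometric models, and there the results that we know of concern the leading term only~\cite{ABF,BKL,GGM,HK2}.

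\subsection{The hyperbolic model}

The following model is due to Krioukov et al.~\cite{K}. Fix $\alpha,\nu>0$, define $R$ by $N=\nu e^{R/2}$, and let $\D$ be a disc of radius $R$ in the hyperbolic plane of curvature $-1$. Sample $N$ independent points of $\D$, each with a uniform angle $\theta$ and an independent radius $r$ of density $\alpha\sinh(\alpha r)/(\cosh(\alpha R)-1)$. Joining the pairs at hyperbolic distance at most $R$ gives the random graph $G=\Gnan$.

\subsubsection*{Notation}
We write $d_G$ for graph distance in $G$, and $u,v$ for two distinct vertices chosen uniformly at random. An event holds \emph{a.a.s.} if its probability tends to 1. The letters $c,C$ denote positive constants which may depend on $\alpha,\nu$ and may change from line to line. We put
\[ n=e^{R/2}=N/\nu,\qquad \mu=2\alpha\nu/\pi,\qquad \omega=\log\log N .\]
The \emph{position} and the \emph{weight} of a point $p=(r,\theta)$ are $x_p=n\theta/2$ and $w_p=e^{(R-r)/2}$. Positions lie on a circle of length $\pi n$, along which $|x_p-x_q|$ is measured.

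\subsubsection{Known facts about $\Gnan$}
For $\alpha>1/2$ the degrees follow a power law with exponent $2\alpha+1$~\cite{GPP}. Bode, Fountoulakis and M\"uller~\cite{BFM} showed that the giant component appears as $\alpha$ decreases through 1. Fountoulakis and M\"uller~\cite{FM} proved that, for all $\alpha$ and $\nu$, the proportion of vertices in the largest component converges in probability to a constant $c(\alpha,\nu)$, while the proportion in the second largest converges to 0. The constant is positive for $\alpha<1$ and zero for $\alpha>1$. For $\alpha=1$, it is zero below some $\nu_{\rm crit}\in(0,\infty)$ and positive above it. They did not determine $\nu_{\rm crit}$, and they conjectured that $c(1,\nu_{\rm crit})>0$.

They also introduced the following infinite graph $\Gamma$, which describes $G$ near a typical vertex. Take a Poisson process of points $(x,w)\in\mathbb R\times[1,\infty)$ with intensity $\mu w^{-2\alpha-1}\,dx\,dw$. Add an independent \emph{root} $o=(0,w_o)$ with $\P(w_o>s)=s^{-2\alpha}$ for $s\ge1$. Join $p$ and $q$ when
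\[ |x_p-x_q|\le w_pw_q .\]
For $\alpha>1/2$ all degrees are finite almost surely. We say that the root \emph{percolates} if its component is infinite.

Regarding distances, let $1/2<\alpha<1$ and put
\[ \beta=\frac1{2\alpha-1},\qquad \tau=\frac1{\log\beta}. \]
The main theorem of Abdullah, Bode and Fountoulakis~\cite{ABF} says that a.a.s.\ either $d_G(u,v)=\infty$ or $d_G(u,v)=(2\tau+o(1))\log R$. Bringmann, Keusch and Lengler~\cite{BKL} obtained the same leading term for the average distance in a wide class of models. We know of no earlier result on typical distances for $\alpha=1$.

\subsection{Results}

Our first theorem removes the error term from the result of~\cite{ABF}. Let $W_k$ be the largest weight within graph distance $k$ of the root of $\Gamma$.

\begin{theorem}\label{thm:law}
Let $1/2<\alpha<1$.
\begin{enumerate}
\item[(i)] Almost surely, $Z=\lim_{k\to\infty}\beta^{-k}\log W_k$ exists, is finite, and is positive exactly when the root percolates. Its law has no atom in $(0,\infty)$.
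\item[(ii)] One can couple $(G,u,v)$ with independent copies $Z_1,Z_2$ of $Z$ so that the following holds a.a.s. If $Z_1Z_2=0$, then $d_G(u,v)=\infty$. Otherwise
\[
d_G(u,v)=\begin{cases}T_1+T_2+1,&\text{if }\beta^{-\xi_1}+\beta^{-\xi_2}>2\alpha,\\ T_1+T_2+2,&\text{if not,}\end{cases}
\]
where $T_i$ and $\xi_i$ are the integer and fractional parts of $\tau\log\big(R/(4\alpha Z_i)\big)$.
\end{enumerate}
\end{theorem}

Thus, conditionally on $u$ and $v$ being connected, $d_G(u,v)-2\lfloor\tau\log R\rfloor$ is tight. It converges in distribution along every sequence on which the fractional part of $\tau\log R$ converges. The formula has the same shape as the one found in~\cite{HK1} for the configuration model.

We turn to $\alpha=1$, where the points are uniform in $\D$. Here we must first decide when two typical vertices can be connected at all.

\begin{theorem}\label{thm:threshold}
We have $c(1,\nu)>0$ if and only if $\nu\ge\sqrt2\,\pi$.
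\end{theorem}

So $\nu_{\rm crit}=\sqrt2\,\pi$, and the conjecture of~\cite{FM} is true. The transition is discontinuous, as in long-range percolation on the line with inverse square decay~\cite{AN}. Phase transitions in related models on the line are studied in~\cite{GL}.

\begin{theorem}\label{thm:one}
Let $\alpha=1$.
\begin{enumerate}
\item[(i)] For $\nu>\sqrt2\,\pi$ there is $\gamma=\gamma(\nu)\in(0,\infty)$ such that, for every $\zeta>0$, a.a.s.\ either $d_G(u,v)=\infty$ or $\big|\frac{d_G(u,v)}{\log N}-\gamma\big|<\zeta$.
\item[(ii)] For $\nu=\sqrt2\,\pi$ there are $c,C>0$ such that a.a.s.\ either $d_G(u,v)=\infty$ or
\[ c\log N\log\log N\le d_G(u,v)\le C\log N\log\log N. \]
\end{enumerate}
\end{theorem}

In (ii) we obtain the order of magnitude only. We do not prove that the rescaled distance converges.

The other parameter values are immediate. If $\alpha>1$, or if $\alpha=1$ and $\nu<\sqrt2\,\pi$, there is no giant component and a.a.s.\ $d_G(u,v)=\infty$. If $\alpha\le1/2$, then a.a.s.\ $d_G(u,v)\le3$. Indeed, by Lemma~\ref{lem:adj} below, the vertices of weight at least $\sqrt n$ form a clique, in which a given vertex has a binomial number of neighbours with mean at least $c\log n$.

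Section~\ref{sec:prelim} compares $G$ with $\Gamma$. Section~\ref{sec:law} proves Theorem~\ref{thm:law} by showing that $\log W_{k+1}=\beta\log W_k+O(\sqrt{\log W_k})$. This sharpens the exploding paths of~\cite{ABF} enough to make the relative errors summable. Sections~\ref{sec:cuts} and~\ref{sec:one} concern $\alpha=1$, where the obstacles to connectivity are positions over which no edge passes. We encode these by convex polygonal chains. The expected number of chains with $k$ links is exactly $(8/\mu^2)^k$, which gives the critical value. At that value, advancing by one scale in a prescribed direction takes more than $m$ steps with probability of order $m^{-1/2}$. A path may choose the better of two directions, which squares this probability and produces the factor $\log\log N$.

\section{Preliminary results}\label{sec:prelim}

We freely use the Mecke formula and the Harris inequality for Poisson processes; see~\cite{LP}.

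\subsection{Geometric properties}

\begin{lemma}\label{lem:adj}
There is a function $\Delta$, non-decreasing in both arguments, such that $p,q\in\D$ are adjacent if and only if $|x_p-x_q|\le\Delta(w_p,w_q)$. For $ww'\le n/2$,
\begin{equation}\label{eq:Delta}
\Delta(w,w')=ww'\big(1+O((ww'/n)^2)\big).
\end{equation}
Moreover, there is an absolute constant $C_0>1$ such that $p,q$ are adjacent if $w_pw_q\ge\min\{n,C_0|x_p-x_q|\}$, and non-adjacent if $|x_p-x_q|>C_0w_pw_q$.
\end{lemma}

\begin{proof}
By the hyperbolic cosine rule, $(x,w)$ and $(x',w')$ are adjacent exactly when
\[
\sin^2\frac{|x-x'|}{n}\le\Big(\frac{ww'}{n}\Big)^2\,
\frac{\big(1-(\frac{w}{w'n})^2\big)\big(1-(\frac{w'}{wn})^2\big)}{\big(1-(\frac wn)^4\big)\big(1-(\frac{w'}n)^4\big)} .
\]
This defines $\Delta$. For $ww'\le n/2$ it gives \eqref{eq:Delta} and shows that $\Delta$ has order $ww'$. A disc of radius $R$ centred in $\D$ is convex and contains the origin, so $\Delta$ is monotone. If $ww'\ge n$, the two radii sum to at most $R$ and the points are adjacent. For $n/2<ww'<n$, monotonicity gives $cn\le\Delta\le\pi n/2$.
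\end{proof}

We say that an edge $pq$ with $x_p<x_q$ \emph{covers} the interval $[x_p,x_q)$. In $G$ we use the shorter arc. Versions of the first two parts of the next fact appear in~\cite{ABF,FM}.

\begin{fact}\label{fact:geom}
The graph distance $d$, in $G$ or in $\Gamma$, has the following properties.
\begin{enumerate}
\item[(i)] If $pq$ is an edge, $x_z$ is between $x_p$ and $x_q$, and $w_z\ge w_q$, then $d(z,p)\le1$.
\item[(ii)] If $pq$ and $p'q'$ are edges with $x_p\le x_{p'}\le x_q\le x_{q'}$, then $d(p,p')\le1$ or $d(q,q')\le1$.
\item[(iii)] Suppose that $m$ edges cover $[x_y,x_z]$. Suppose also that each of the vertices $y,z$ is heavier than the endpoints of those among these edges that cover its position. Then $d(y,z)\le2m+1$.
\end{enumerate}
\end{fact}

\begin{proof}
Part (i) follows from monotonicity. For (ii), apply (i) with $z$ the heavier of $p'$ and $q$. For (iii), take a minimal subcover. Its consecutive edges are placed as in (ii), so its endpoints span a connected graph on at most $2m$ vertices. By (i), both $y$ and $z$ have a neighbour in this graph.
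\end{proof}

\subsection{Poissonisation}

The \emph{window} of $u$ is the set of points whose position is within $n/\omega$ of $x_u$, and likewise for $v$. The two windows are a.a.s.\ disjoint. Let $U$ be the union of the two windows and of $\{w\ge\omega\}$.

\begin{lemma}\label{lem:couple}
Let $\alpha>1/2$. There is a coupling under which the following hold a.a.s.
\begin{enumerate}
\item[(i)] The vertices other than $u,v$ agree in $U$ with a Poisson process of intensity $\mu w^{-2\alpha-1}\,dx\,dw$.
\item[(ii)] After translation, the vertices in the two windows agree with those of two independent copies $\Gamma_1,\Gamma_2$ of $\Gamma$, rooted at $u$ and $v$.
\item[(iii)] For any fixed $k$, the balls of radius $k$ around $u$ and $v$ in $G$ agree with those in $\Gamma_1$ and $\Gamma_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $u$ and $v$, each other vertex falls in $U$ with probability $\eta=o(1)$. The total variation distance between $\mathrm{Bin}(N-2,\eta)$ and $\mathrm{Po}((N-2)\eta)$ is at most $\eta$~\cite{BH}. The density of $t=R-r$ is
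\[ \alpha e^{-\alpha t}\,\frac{1-e^{-2\alpha(R-t)}}{(1-e^{-\alpha R})^2},\qquad 0\le t\le R, \]
which is within $O(e^{-\alpha R})=o(1/N)$ of $\alpha e^{-\alpha t}$ in $L^1(0,\infty)$. A change of variables gives (i). Extending the two windows independently gives (ii).

For (iii), the ball in $\Gamma_1$ is finite. For each vertex $p$ in it, only finitely many points $q$ satisfy $|x_q-x_p|\le C_0w_pw_q$, and almost surely none has $|x_q-x_p|=w_pw_q$. The expected number of such points outside the window tends to 0, both in $\Gamma_1$ and in $G$. Now apply Lemma~\ref{lem:adj}.
\end{proof}

\section{Proof of Theorem~\ref{thm:law}}\label{sec:law}

In this section $1/2<\alpha<1$. Put $h=R/(4\alpha)$, and note that
\[ 2\alpha h=\log n,\qquad 1+\frac1\beta=2\alpha,\qquad 1-\frac1{2\alpha}=\frac1{2\alpha\beta}. \]
We treat $\Gamma$ and $G$ together. In $G$, the root $o$ is $u$ or $v$, moved to position 0. Let $\B_k$ be the ball of radius $k$ around $o$. Let $W_k$ be the largest weight and $X_k$ the largest value of $|x|$ in $\B_k$, and put $a_k=\log W_k$.

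Call the graph \emph{$K$-typical} if $w_o\le K^{1/(2\alpha)}$ and the following holds for all $L\ge K$ (in $G$, for $K\le L\le\pi n/2$). In each of the intervals $(0,L]$ and $[-L,0)$, the largest weight $M$ satisfies
\begin{equation}\label{eq:typ}
\Big|\log M-\frac{\log L}{2\alpha}\Big|\le\sqrt{\log L}.
\end{equation}
The number of vertices heavier than $s$ in such an interval is Poisson or binomial, with mean of order $Ls^{-2\alpha}$ (in $G$, for $s\le n/2$). So for $L=2^j$, the bound \eqref{eq:typ} with half its right side fails with probability $O(e^{-c\sqrt j})$. This is summable, and $M$ is monotone in $L$. Hence the probability of being $K$-typical tends to 1 as $K\to\infty$, uniformly in large $N$.

\begin{lemma}\label{lem:growth}
There is a constant $C$, and for each $K$ a number $K'$, with the following property. Suppose that the graph is $K$-typical and $X_k\ge K'$. In $G$, suppose also that $X_k\le n/2$ and $\beta a_k\le h$. Then
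\[
|\log X_k-2\alpha a_k|\le C\sqrt{a_k},\qquad \log X_{k+1}\le2\alpha\beta a_k+C\sqrt{a_k},\qquad |a_{k+1}-\beta a_k|\le C\sqrt{a_k}.
\]
\end{lemma}

\begin{proof}
Say that $X_k$ is attained to the right of 0, and let $z$ be the heaviest vertex in $(0,X_k]$. A shortest path from $o$ to position $X_k$ has a step from some $p$ to some $q$ with $x_p<x_z\le x_q\le X_k$. Then $w_z\ge w_q$, so $z\in\B_k$ by Fact~\ref{fact:geom}(i). Thus \eqref{eq:typ} holds with $M=W_k$ and $L=X_k$. This gives the first bound.

The second bound follows from the first if $X_{k+1}\le2X_k$. Otherwise the vertex $q$ attaining $X_{k+1}$ satisfies $X_{k+1}/2\le C_0W_kw_q$. Bounding $w_q$ by \eqref{eq:typ}, we get
\[ \frac{\log X_{k+1}}{2\alpha\beta}\le a_k+\sqrt{\log X_{k+1}}+\log(2C_0), \]
and the second bound follows again. Together with \eqref{eq:typ}, it implies $a_{k+1}\le\beta a_k+C\sqrt{a_k}$.

For the reverse inequality, define $L$ by $\log L=2\alpha\beta(a_k-C'\sqrt{a_k})$, where $C'$ is a large constant. Then $L\ge X_k$ if $K'$ is large, and $L\le n$ in the case of $G$. The heaviest vertex $y$ in $(0,L]$ satisfies
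\[ \log\frac{W_kw_y}{L}\ge C'\sqrt{a_k}-\sqrt{\log L}\ge\log(2C_0). \]
So $y$ is adjacent to the heaviest vertex of $\B_k$, and $a_{k+1}\ge\log w_y\ge\beta a_k-C\sqrt{a_k}$.
\end{proof}

Suppose that $a_{k_0}$ is large and that the lemma applies at steps $k_0,\dots,k-1$. Then the $a_j$ grow geometrically, so the relative errors $O(a_j^{-1/2})$ are summable. Uniformly in $k$, we obtain
\begin{equation}\label{eq:iterate}
a_k=\beta^{k-k_0}a_{k_0}\big(1+O(a_{k_0}^{-1/2})\big).
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:law}(i)]
Almost surely $\Gamma$ is $K$-typical for some $K$. If the root percolates, then $X_k\to\infty$, and \eqref{eq:iterate} shows that $Z$ exists and lies in $(0,\infty)$. Otherwise $Z=0$.

It remains to exclude atoms. Let $\F_k$ be generated by $\B_0,\dots,\B_k$, and let $\mathcal N_k$ be the set of locations adjacent to a vertex of $\B_k$. Given $\F_k$, the points outside $\B_k$ form a Poisson process on the complement of $\mathcal N_{k-1}$. Put
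\[ \mathcal E_k=\{W_{k-1}\le W_k/2,\ X_k\le W_k^2/4\},\qquad \eta_k=a_{k+1}-\beta a_k . \]
On $\{Z>0\}$, the event $\mathcal E_k$ holds for all large $k$, by Lemma~\ref{lem:growth} and because $2\alpha<2$. On $\mathcal E_k$, the section of $\mathcal N_k\setminus\mathcal N_{k-1}$ at a weight $w\ge W_k$ has length at least $2(W_k-W_{k-1})w-2X_k\ge W_kw/2$, and at most $2W_kw+2X_k\le3W_kw$. Integrating over $w$ shows that on $\mathcal E_k$
\[ \P(\eta_k\le y\mid\F_k)=\exp\big(-\Theta(e^{-y/\beta})\big)\qquad\text{for } y\ge-(\beta-1)a_k , \]
and $\eta_k$ takes no smaller value. This has two consequences on $\mathcal E_k$. First, $\E[|\eta_k|\mid\F_k]\le C$. Second, for each $M$, the conditional probability that $\eta_k$ avoids a given interval of length $M$ is bounded below. Indeed, such an interval misses $(-\infty,0]$ or $(M,\infty)$.

Fix $z>0$ and $m$. Let $\mathcal H=\{Z=z\}\cap\bigcap_{k\ge m}\mathcal E_k$ and $e_k=a_k-\beta^kz$. On $\mathcal H$, for $k\ge m$,
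\[ e_k=-\sum_{j\ge0}\beta^{-j-1}\eta_{k+j}\mathbf 1_{\mathcal E_{k+j}} .\]
As $e_k$ is $\F_k$-measurable, the first consequence gives $|e_k|\,\P(\mathcal H\mid\F_k)\le C_1$ for a constant $C_1$. By L\'evy's zero--one law, almost surely on $\mathcal H$ we have $|e_k|\le2C_1$ for all large $k$. On the other hand, $e_{k+1}=\beta e_k+\eta_k$. By the second consequence and the conditional Borel--Cantelli lemma, almost surely on $\mathcal H$ we have $|e_{k+1}|>2C_1$ infinitely often. Hence $\P(\mathcal H)=0$. Letting $m\to\infty$ gives $\P(Z=z)=0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:law}(ii)]
Use the coupling of Lemma~\ref{lem:couple}, and let $Z_i$ be the limit in $\Gamma_i$. On $\{Z_1Z_2=0\}$, part (iii) of that lemma shows that a.a.s.\ $d_G(u,v)=\infty$. So assume $Z_1Z_2>0$, and fix a small $\delta>0$. Since there are no atoms, we have
\[ \delta<\xi_1,\xi_2<1-\delta,\qquad |\beta^{-\xi_1}+\beta^{-\xi_2}-2\alpha|>\delta \]
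outside an event whose probability tends to 0 with $\delta$, uniformly in $N$.

Take $\eps$ small in terms of $\delta$, then $K$ large, then $k_0$ large, and let $N\to\infty$. With probability as close to 1 as we wish, $G$ is $K$-typical around $u$, and its ball $\B_{k_0}$ agrees with that of $\Gamma_1$. We may also assume that $X_{k_0}$ and $a_{k_0}$ are large, and that $a_{k_0}/(\beta^{k_0}Z_1)$ is within $\eps/2$ of 1. We claim that, for some $\delta'=\delta'(\delta)>0$ and all $k_0\le k\le T_1$, in $G$ we have
\[ \Big|\frac{a_k}{\beta^kZ_1}-1\Big|\le\eps,\qquad X_k\le n^{1-\delta'} .\]
Note that $\beta^{T_1}Z_1=h\beta^{-\xi_1}$. If the claim holds up to some $k<T_1$, then $\beta a_k\le(1+\eps)\beta^{-\delta}h<h$. So Lemma~\ref{lem:growth} applies, and with \eqref{eq:iterate} it gives the claim for $k+1$. The same argument applies to $v$.

A.a.s.\ $|x_u-x_v|\ge2n/\omega$. So the balls of radius $T_1$ around $u$ and $T_2$ around $v$ are disjoint, and their positions are at least $n/\omega$ apart. Hence $d_G(u,v)\ge T_1+T_2+1$, with equality exactly when an edge joins the two balls. The logarithms of their largest weights are $(1\pm\eps)h\beta^{-\xi_i}$, while $\log n=2\alpha h$. By Lemma~\ref{lem:adj}, such an edge exists if and only if $\beta^{-\xi_1}+\beta^{-\xi_2}>2\alpha$.

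Finally, the heaviest vertex of $G$ has weight $e^{(1+o(1))h}$ by \eqref{eq:typ}. Since $1+\beta^{-\xi_i}\ge1+\beta^{\delta-1}>2\alpha$, it is adjacent to the heaviest vertex of each ball. Thus $d_G(u,v)\le T_1+T_2+2$.
\end{proof}

\section{Cuts and covers when $\alpha=1$}\label{sec:cuts}

From now on $\alpha=1$. Thus $\mu=2\nu/\pi$, and $\nu=\sqrt2\,\pi$ corresponds to $\mu^2=8$. Extend the Poisson process, with intensity $\mu w^{-3}\,dx\,dw$, to all weights $w>0$. Let $\Gamma[s,t)$ be the graph on the Poisson points with weights in $[s,t)$. It has no root, and its edges have length less than $t^2$. The process and the adjacency rule are invariant under translations and under the scalings $(x,w)\mapsto(\lambda^2x,\lambda w)$. Each non-trivial translation or scaling is ergodic.

\subsection{The probability of a cut}

A real number is a \emph{cut} of a graph if no edge covers it. Let $\phi(T)$ be the probability that $0$ is a cut of $\Gamma[1,T)$. Let $\mathcal S(x,s)$ be the event that no point $(x',w)$ has $w\ge s$ and $|x'-x|\le sw$. It has probability $e^{-2\mu}$. On this event, no edge covering $x$ joins a weight below $s$ to a weight at least $s$.

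\begin{lemma}\label{lem:kappa}
There is a continuous, strictly increasing function $\kappa=\kappa(\mu)>0$ such that $T^{-\kappa}\le\phi(T)\le e^{2\mu}T^{-\kappa}$ for all $T\ge1$.
\end{lemma}

\begin{proof}
If $0$ is a cut of $\Gamma[1,ST)$, it is a cut of the independent graphs $\Gamma[1,S)$ and $\Gamma[S,ST)$. The converse holds on $\mathcal S(0,S)$. Scaling and the Harris inequality give
\[ e^{-2\mu}\phi(S)\phi(T)\le\phi(ST)\le\phi(S)\phi(T). \]
By Fekete's lemma, the stated bounds hold with $\kappa=\lim_{T\to\infty}-\log\phi(T)/\log T$. They show that the convergence is locally uniform in $\mu$. Each $\phi(T)$ is continuous in $\mu$, as it concerns a region of finite intensity, so $\kappa$ is continuous. Also $\kappa>0$, because $\phi(2)<1$. Superposing independent processes gives $\kappa(\mu+\mu')\ge\kappa(\mu)+\kappa(\mu')$.
\end{proof}

For $s\le1$, call $x$ \emph{$s$-free} if every edge of $\Gamma[0,1)$ that covers $x$ has both weights below $s$. An $s$-free point is a cut of $\Gamma[s,1)$, and the converse holds on $\mathcal S(x,s)$. Therefore
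\begin{equation}\label{eq:free}
\P(x\text{ is $s$-free})\ge e^{-2\mu}s^\kappa .
\end{equation}

The next lemma is the source of the constant $\sqrt2\,\pi$.

\begin{lemma}\label{lem:exact}
We have $\kappa(2\sqrt2)=2$.
\end{lemma}

\begin{proof}
Identify the point $(x,w)$ with the vector $(1/w,x/w)$. (This is the classical description of horocycles by vectors, in which determinants are the lambda lengths of Penner~\cite{P}.) The Poisson process now has constant intensity $\mu$ in the right half-plane. The position of a point is the slope of its vector, and
\[ \det(p,q)=\frac{x_q-x_p}{w_pw_q}. \]
So $p$ and $q$ are adjacent exactly when $|\det(p,q)|\le1$.

Put $p_0=(1,0)$ and $r_0=(0,1)$. Thus $p_0$ has position 0 and weight 1. A \emph{chain} of length $k$ is a sequence of Poisson points $p_1,\dots,p_k$ with two properties. First, there are $F_i,D_i>0$ with
\[ r_i=r_{i-1}+F_ip_{i-1},\qquad p_i=p_{i-1}+D_ir_i\qquad(1\le i\le k). \]
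Second, the open triangles $0p_{i-1}p_i$ and $0r_{i-1}r_i$ contain no Poisson point, for $1\le i\le k$.

The recursion gives $\det(p_i,r_i)=1$, and $\det(p_i,r_j)\ge1$ for all $i,j$. The vectors $p_0,\dots,p_k,r_k,\dots,r_0$ have increasing slopes, so the $2k$ triangles are disjoint. Their areas are $D_i/2$ and $F_i/2$. In the basis $(p_{i-1},r_{i-1})$, which has determinant 1, the point $p_i$ has coordinates $(1+D_iF_i,D_i)$. Its area element is therefore $D_i\,dD_i\,dF_i$. By the Mecke formula, the expected number of chains of length $k$ is
\begin{equation}\label{eq:chains}
\Big(\int_0^\infty\!\!\int_0^\infty\mu D\,e^{-\mu(D+F)/2}\,dD\,dF\Big)^k=\Big(\frac8{\mu^2}\Big)^k .
\end{equation}

The polygonal line $p_0\dots p_k$ is convex and its triangles are empty. So it is the side facing the origin of the convex hull of $p_0$, $p_k$ and the Poisson points in the triangle $0p_0p_k$. In particular, a chain is determined by its last point. We now count chains a second time, through their last points. Add a point $z$ of position $x>0$ and weight $s<1$ to the process.

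\begin{claim}\label{clm:lower}
If $1\le x\le2$, then $z$ ends a chain with probability at least $cs^\kappa$.
\end{claim}

\begin{proof}
By \eqref{eq:free}, with probability at least $cs^\kappa$ the following holds before $z$ is added: $x$ is $s$-free, and no point $(x',w)$ has $w\ge1$ and $|x'-x|\le2w$. Assume this. Let $p_0,\dots,p_k=z$ be the side of the convex hull just described. Put $D_i=\det(p_{i-1},p_i)$ and $r_i=(p_i-p_{i-1})/D_i$. Then $\det(p_{i-1},r_i)=\det(p_i,r_i)=1$, so $r_i-r_{i-1}=F_ip_{i-1}$ for some real $F_i$. We have $F_1>0$ because $p_1$ has weight below 1, and $F_i>0$ for $i\ge2$ by convexity. In particular, the weights of the $p_i$ decrease. The triangles $0p_{i-1}p_i$ are empty by construction.

A point $q$ in the triangle $0r_{i-1}r_i$ would have $x_q>x$ and $0<\det(p_{i-1},q)<1$. It would thus be adjacent to $p_{i-1}$, whose weight is in $(s,1]$. If $w_q\ge1$, this gives $|x_q-x|\le w_q$, which we have excluded. If $w_q<1$ and $i=1$, it gives $x_q<1\le x$, a contradiction. If $w_q<1$ and $i\ge2$, it contradicts the fact that $x$ is $s$-free.
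\end{proof}

\begin{claim}\label{clm:upper}
The probability that $z$ ends a chain whose last step has $F_k\ge1$ and $D_k\le1$ is at most $Ce^{-\mu x/2}s^\kappa$.
\end{claim}

\begin{proof}
For such a chain, the first coordinate of $p_k$ is at most $1/F_k+D_k\le2$ times that of $r_k$. So $r_k$ has weight at most $2s$. Since $\det(p_k,r_k)=1$, its slope is at most $x+2s^2$.

Let $p$ be $p_0$ or a Poisson point with $0<x_p<x$, and let $q$ be a Poisson point with $x_q>x+2s^2$. As the triangles are empty, $p$ is a non-negative combination of the $p_i$ with coefficients summing to at least 1. Likewise, $q$ is almost surely such a combination of the $r_j$ with sum greater than 1. Hence $\det(p,q)>1$, and also $1/w_p=\det(p,r_0)\ge1$. By Fact~\ref{fact:geom}(i) applied to $p_0$, no point of negative position and weight below 1 is adjacent to $q$ either.

So two independent events occur. The first is that $(0,x)$ contains no point of weight above 1, and it has probability $e^{-\mu x/2}$. The second is that no edge of $\Gamma[s,1)$ joins the two sides of the strip over $[x,x+2s^2]$. Independently of the second event, this strip has no point of weight at least $s$ with probability $e^{-\mu}$. When both happen, $x$ is a cut of $\Gamma[s,1)$. So the second event has probability at most $e^\mu\phi(1/s)\le Cs^\kappa$.
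\end{proof}

The restriction on the last step multiplies \eqref{eq:chains} by a positive constant independent of $k$. The two claims and the Mecke formula therefore give
\[ c\int_0^1s^{\kappa-3}\,ds\le\sum_{k\ge1}\Big(\frac8{\mu^2}\Big)^k\le C\int_0^1s^{\kappa-3}\,ds .\]
Thus $\kappa>2$ if and only if $\mu^2>8$. The lemma follows by continuity.
\end{proof}

\subsection{Covering an interval}

Let $\psi(s)$ be the probability that $\Gamma[s,1)$ has a cut in $[0,1]$. For the upper bounds below we condition on the first cut. This device comes from the theory of random coverings of the circle; see~\cite[Chapter 11]{Ka}.

\begin{lemma}\label{lem:psi}
Let $0<s\le1/2$. If $\kappa<2$, then $\psi(s)\ge c$. If $\kappa=2$, then $\psi(s)\le C/\log(1/s)$. If $\kappa>2$, then $\psi(s)\le Cs^{\kappa-2}$.
\end{lemma}

\begin{proof}
For $s'\le s$ and $x,x'\in[0,1]$ we have
\begin{equation}\label{eq:two}
\P\big(x\text{ is a cut of }\Gamma[s,1),\ x'\text{ is a cut of }\Gamma[s',1)\big)\le C(s')^{\kappa}\min\Big\{1,\frac{s^2}{|x-x'|}\Big\}^{\kappa/2}.
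\end{equation}
This is clear if $|x-x'|\le2s^2$. Otherwise put $t=\sqrt{|x-x'|/2}$. The events that $x$ is a cut of $\Gamma[s,t)$, that $x'$ is a cut of $\Gamma[s',t)$, and that $x'$ is a cut of $\Gamma[t,1)$ depend on disjoint regions. So Lemma~\ref{lem:kappa} gives \eqref{eq:two}. If $\kappa<2$, the measure of the set of cuts of $\Gamma[s,1)$ in $[0,1]$ thus has mean at least $s^\kappa$ and second moment at most $Cs^{2\kappa}$. Hence $\psi(s)\ge c$.

Now let $\xi$ be the first cut of $\Gamma[s,1)$ in $[0,\infty)$. It is 0 or the position of a vertex. We have $\xi=x$ exactly when the vertices in $(-\infty,x]$ cover $[0,x)$ with the edges among them, and have no neighbour to the right of $x$. By the Mecke formula, given $\xi$ and the vertices in $(-\infty,\xi]$, the remaining vertices form a Poisson process from which the neighbourhoods of those vertices have been deleted.

Let $s^2\le y\le1$. The point $\xi+y$ is a cut unless it is covered by an edge lying to the right of $\xi$. Deleting points makes such an edge less likely. In a fresh process, there is no such edge if $\xi+y$ is a cut of $\Gamma[s,\sqrt y)$ and $\mathcal S(\xi+y,\sqrt y)$ holds. (The latter event forces every point in $(\xi,\xi+y]$ to have weight below $\sqrt y$.) So $\xi+y$ is a cut with conditional probability at least $e^{-2\mu}(s^2/y)^{\kappa/2}$. Computing the expected measure of the cuts in $[0,2]$, we get
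\[ 2e^{2\mu}s^\kappa\ge\psi(s)\,e^{-2\mu}\int_{s^2}^1(s^2/y)^{\kappa/2}\,dy .\]
The integral equals $2s^2\log(1/s)$ if $\kappa=2$, and is at least $cs^2$ if $\kappa>2$.
\end{proof}

Let $A(s)$ be the least number of edges of $\Gamma[s,1)$ that cover $[0,1)$, with $A(s)=\infty$ if there is no finite cover.

\begin{lemma}\label{lem:cover}
Let $0<s\le1/2$ and $m\ge1$.
\begin{enumerate}
\item[(i)] If $\kappa\ge2$, then $\P(A(s)>m)\le C\big(m^{-1/2}+1/\log(1/s)\big)$.
\item[(ii)] If $\kappa>2$, there is an integrable variable $\bar A$, determined by the points in $(-1,2)\times(0,1)$, such that almost surely $A(0)\le\bar A$, and $A(s)\le\bar A$ for every $s$ with $A(s)<\infty$.
\item[(iii)] If $\kappa=2$, then $\P(A(0)>m)\ge cm^{-1/2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Call a vertex $z$ of $\Gamma[0,1)$ \emph{exposed} if $0<x_z<1$ and no edge of $\Gamma[0,1)$ with both endpoints heavier than $z$ covers $x_z$. Let $H(s)$ count the exposed vertices of weight at least $s$. Then
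\[ \E H(s)=\int_s^1\mu w^{-3}\phi(1/w)\,dw\le C\int_s^1w^{\kappa-3}\,dw. \]
We claim that $A(s)\le H(s)+1$ whenever $A(s)<\infty$. The exposed vertices split $[0,1)$ into $H(s)+1$ intervals $[a,b)$. Among the edges covering some point of $[a,b)$, choose one whose lighter endpoint is as heavy as possible. If it had an endpoint in $(a,b)$, that endpoint would not be exposed. It would then be covered by an edge with two heavier endpoints, contrary to our choice. So the chosen edge covers all of $[a,b)$, and the claim follows.

Part (ii) now holds with $\bar A=H(0)+1$, because $\psi(s)\to0$ as $s\to0$. For (i), put $s'=\max\{s,e^{-\sqrt m}\}$. Then
\[ \P(A(s)>m)\le\psi(s')+\frac{\E H(s')+1}{m}\le\frac C{\log(1/s')}+\frac{C\log(1/s')}m ,\]
which gives the stated bound.

For (iii), call the odd multiples of $4^{-k}$ in $[0,1)$ the \emph{grid points of level $k$}. Fix an integer $\ell\ge1$. Let $Y$ count the grid points whose level $k$ lies in $[\ell,2\ell)$ and which are $2^{-k}$-free. Two distinct grid points of levels $k\le k'$ are at least $4^{-k'}$ apart, whereas every edge covering a $2^{-k'}$-free point is shorter than this. So no edge covers two of the counted points, and $A(0)\ge Y$.

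By \eqref{eq:free}, $\E Y\ge c\ell$. Also $\P(Y>0)\le\psi(2^{-\ell})\le C/\ell$. Let $x$ and $x'$ range over the grid points of levels $k$ and $k'$. By \eqref{eq:two},
\[ \E Y^2\le C\sum_{\ell\le k\le k'<2\ell}\ \sum_{x'}4^{-k'}\sum_x\min\Big\{1,\frac{4^{-k}}{|x-x'|}\Big\}\le C\ell^3, \]
since the innermost sum is $O(k)$. We have $\E[Y\mid Y>0]\ge c\ell^2$. The Paley--Zygmund inequality, applied conditionally on $Y>0$, gives
\[ \P(Y\ge c\ell^2/2)\ge\frac{(\E Y)^2}{4\,\E Y^2}\ge\frac{c'}{\ell}. \]
Taking $\ell$ of order $\sqrt m$ completes the proof.
\end{proof}

\section{Proofs of Theorems~\ref{thm:threshold} and~\ref{thm:one}}\label{sec:one}

By Lemmas~\ref{lem:kappa} and~\ref{lem:exact}, the numbers $\kappa-2$ and $\nu-\sqrt2\,\pi$ have the same sign. We work in $\Gamma$ first and return to $G$ at the end.

\subsection{Percolation}

Put $s_i=4^i$. Call $i\in\mathbb Z$ \emph{good} if the box $[2s_i^2,3s_i^2]\times[3s_i,4s_i)$ and its mirror image in $x=0$ both contain Poisson points. In that case let $b_i$ and $b_i'$ be their heaviest points, which are adjacent. The indices are good independently, with the same positive probability. Let $g(j)$ be the first good index that is at least $j$. Put $\ell_j=g(j+1)-g(j)$, which is zero unless $j$ is good. The sequence $(\ell_j)$ is stationary and has all moments finite. Let $\mathcal A$ be the $\sigma$-algebra generated by the points in all the boxes.

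For $i\ge1$, let $A_i^+$ and $A_i^-$ be the least numbers of edges of $\Gamma[1,s_i)$ that cover $[2s_i^2,49s_i^2)$ and $[-49s_i^2,-2s_i^2)$, respectively. The variable $A_i^\pm$ depends only on the points with $s_i^2<\pm x<50s_i^2$ and $w<s_i$. These regions avoid all the boxes. So $(A_i^+)$, $(A_i^-)$ and $\mathcal A$ are independent, and within each sequence only consecutive regions overlap. Define
\[ Y_j=\min_{\pm}\sum_{g(j)\le i<g(j+1)}A_i^\pm .\]
For good $j$, the edges used for indices $i>j$ do not cover the positions of $b_j$ or $b_j'$. So Fact~\ref{fact:geom}(iii) applies on either side. Changing sides costs one edge at each end, and hence in $\Gamma[1,\infty)$
\begin{equation}\label{eq:step}
d(b_{g(j)},b_{g(j+1)})\le2Y_j+3 .
\end{equation}
If $\kappa\ge2$, then scaling and Lemma~\ref{lem:cover}(i) give $\P(A_i^\pm>m)\le C(m^{-1/2}+1/i)$. Since the two sides are independent, for $j\ge1$ we get
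\begin{equation}\label{eq:Y}
\P(Y_j>m\mid\mathcal A)\le C\ell_j^2\Big(\sqrt{\ell_j/m}+\frac1j\Big)^2\le C\ell_j^3\Big(\frac1m+\frac1{j^2}\Big).
\end{equation}

\begin{lemma}\label{lem:perc}
The root percolates with positive probability if and only if $\kappa\ge2$.
\end{lemma}

\begin{proof}
If $\kappa\ge2$, then $\sum_j\P(Y_j=\infty)<\infty$ by \eqref{eq:Y}. By \eqref{eq:step} and the Borel--Cantelli lemma, $\Gamma[1,\infty)$ almost surely has an infinite component. By translation invariance, with positive probability such a component has a vertex with position in $[0,1]$. That vertex is adjacent to the root.

Let $\kappa<2$ and $S\ge2$. Consider the event that $\Gamma[1,S)$ has cuts in both $[S^2,2S^2]$ and $[-2S^2,-S^2]$, and that no point has $w\ge S$ and $|x|\le3Sw$. By Lemma~\ref{lem:psi} and the Harris inequality, its probability is bounded below uniformly in $S$. On this event, no edge of $\Gamma[1,\infty)$ leaves the interval between the two cuts. With positive probability the event holds for infinitely many integers $S$, and then all components are finite. By ergodicity under translations, all components are finite almost surely. The root has finite degree, so it does not percolate.
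\end{proof}

\subsection{Exit times}

Let $\sigma(t)$ be the graph distance in $\Gamma$ from the root to the set of vertices with $|x|>t$. It is non-decreasing, and it is finite for all $t$ exactly when the root percolates. For good $k\ge0$,
\begin{equation}\label{eq:exit}
\sigma(s_k^2)\le d(o,b_k)\le\sigma(3s_k^2)+2 .
\end{equation}
For the second inequality, apply Fact~\ref{fact:geom}(ii) to the edge $b_k'b_k$ and to the first edge by which a shortest exiting path leaves the interval between $b_k'$ and $b_k$.

\begin{lemma}\label{lem:low}
A.a.s.\ as $t\to\infty$, we have $\sigma(t)\ge c\log t$. If $\kappa=2$, then a.a.s.\ $\sigma(t)\ge c\log t\log\log t$.
\end{lemma}

\begin{proof}
Let $K$ be the largest integer with $3s_K^2\le t$, and consider $K/2\le k\le K$. A.a.s.\ $w_o<s_k$ for all these $k$. Let $\mathcal O_k$ be the event that no point has $w\ge s_k$ and $|x|\le4s_kw$. It has probability $e^{-8\mu}$. Let $B_k^+$ and $B_k^-$ be the least numbers of edges of $\Gamma[0,s_k)$ that cover $[2s_k^2,3s_k^2)$ and $[-3s_k^2,-2s_k^2)$. The relevant edges lie in the regions $\{s_k^2<\pm x<4s_k^2,\ w<s_k\}$. These are disjoint from each other and from the regions defining all the $\mathcal O_j$. So the $B_k^\pm$ are independent copies of $A(0)$, independent of the events $\mathcal O_j$.

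On $\mathcal O_k$, every edge with an endpoint in $[-3s_k^2,3s_k^2]$ has both weights below $s_k$. A path from the root that leaves this range must therefore cover one of the two intervals by such edges. Hence
\[ \sigma(t)\ge\sum_{K/2\le k\le K}\mathbf 1_{\mathcal O_k}\min\{B_k^+,B_k^-,K\}. \]
By the ergodic theorem, a.a.s.\ at least $cK$ of the events $\mathcal O_k$ occur. This proves the first statement.

If $\kappa=2$, then $\P(\min\{B_k^+,B_k^-\}>m)\ge c/m$ by Lemma~\ref{lem:cover}(iii). Given the events $\mathcal O_k$, the sum then has mean at least $cK\log K$, and variance at most $K$ times its mean. Chebyshev's inequality gives the second statement.
\end{proof}

\begin{lemma}\label{lem:up}
If $\kappa=2$, then a.a.s.\ either the root does not percolate or $\sigma(t)\le C\log t\log\log t$.
\end{lemma}

\begin{proof}
Let $K$ be the least integer with $s_K^2\ge t$, and suppose that the root percolates. By \eqref{eq:exit}, $d(o,b_{g(j)})$ is finite for each $j\ge0$. So we can let $j_0\to\infty$ so slowly that a.a.s.\ $d(o,b_{g(j_0)})\le K$. By \eqref{eq:step} and \eqref{eq:exit},
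\[ \sigma(t)\le4K+2\sum_{j_0\le j<K}Y_j .\]
Put $M=K\sqrt{\log K}$. By \eqref{eq:Y}, some term of the sum exceeds $M$ with probability at most $C(K/M+1/j_0)=o(1)$. So we may replace each $Y_j$ by $\min\{Y_j,M\}$. Given $\mathcal A$, the new sum has mean at most
\[ C\log M\sum_{1\le j<K}\ell_j^3+CM\sum_{j\ge1}\ell_j^3/j^2 .\]
This is a.a.s.\ at most $CK\log K$, by the ergodic theorem and because the last series has finite expectation. Given $\mathcal A$, two non-zero terms are independent unless they belong to consecutive good indices. So the conditional variance is at most $3M$ times the conditional mean, which is $o((K\log K)^2)$. Chebyshev's inequality completes the proof.
\end{proof}

\begin{lemma}\label{lem:lln}
If $\kappa>2$, there is $\gamma\in(0,\infty)$ such that $\sigma(t)/\log t\to\gamma/2$ almost surely on the event that the root percolates.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:cover}(ii) and scaling, almost surely every bounded interval is covered by finitely many edges with arbitrarily small weights. So $\Gamma[0,\infty)$ is connected, by Fact~\ref{fact:geom}(iii). Let $D(j,k)$ be the distance between $b_{g(j)}$ and $b_{g(k)}$ in this graph.

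Split $[2s_i^2,49s_i^2)$ into 47 equal intervals, and let $\bar A_i$ be the sum of the corresponding rescaled copies of $\bar A$. The sequence $(\bar A_i)$ is stationary and independent of $\mathcal A$. As in \eqref{eq:step},
\[ D(j,k)\le V(j,k):=\sum_{g(j)\le i<g(k)}(2\bar A_i+1), \]
and $V(j,k)$ is integrable. The array $D$ is subadditive, and it is stationary and ergodic under scaling. By Kingman's theorem, $D(0,k)/k$ converges almost surely and in mean to a constant $\gamma_0<\infty$.

Suppose that the root percolates. It has finitely many neighbours, each at finite distance from $b_{g(0)}$ in $\Gamma[0,\infty)$. So $D(0,k)-d(o,b_{g(k)})$ is bounded above uniformly in $k$, and $\liminf d(o,b_{g(k)})/k\ge\gamma_0$.

For the upper bound we must avoid weights below 1. Fix an integer $m\ge1$ and $\eps>0$. Let $\tilde D_j$ be the minimum of $V(j,j+m)$ and the distance between $b_{g(j)}$ and $b_{g(j+m)}$ in $\Gamma[\eps s_j,\infty)$. This sequence is stationary, and $\E\tilde D_0\to\E D(0,m)$ as $\eps\to0$, by dominated convergence. Lemma~\ref{lem:psi} gives $\P(A_i^+=\infty)\le Cs_i^{2-\kappa}$, which is summable. So almost surely $A_i^+\le\bar A_i$ for all large $i$. Also $\eps s_j\ge1$ for large $j$. Therefore $d(b_{g(j)},b_{g(j+m)})\le\tilde D_j$ in $\Gamma$ for all large $j$. The ergodic theorem gives
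\[ \limsup_{l\to\infty}\frac{d(o,b_{g(lm)})}{lm}\le\frac{\E\tilde D_0}m .\]
The right side tends to $\gamma_0$ as $\eps\to0$ and then $m\to\infty$.

Since $g(k)/k\to1$ and $\sigma$ is monotone, \eqref{eq:exit} now yields $\sigma(t)/\log t\to\gamma_0/\log16$. This limit is positive by Lemma~\ref{lem:low}.
\end{proof}

\subsection{Back to the finite graph}

\begin{lemma}\label{lem:transfer}
Let $\kappa\ge2$ and $t=n/\omega^6$. Let $\sigma_1,\sigma_2$ be the exit times in the graphs $\Gamma_1,\Gamma_2$ of Lemma~\ref{lem:couple}. Then a.a.s.
\[ \sigma_1(t)+\sigma_2(t)\le d_G(u,v)\le\sigma_1(t)+\sigma_2(t)+o(\log N). \]
\end{lemma}

\begin{proof}
Put $S_j=\sqrt n/\omega^j$. By Lemma~\ref{lem:couple}, we may treat the vertices in $U$ other than $u,v$ as a Poisson process. Consider pairs of them with weights at most $S_1$ for which adjacency in $G$ differs from the rule $|x-x'|\le ww'$. By \eqref{eq:Delta}, the expected number of such pairs is at most
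\[ Cn\int_1^{S_1}\!\!\int_1^{S_1}(ww')^{-3}\,\frac{(ww')^3}{n^2}\,dw\,dw'=O(\omega^{-2}). \]
A similar estimate applies to pairs containing $u$ or $v$. So a.a.s.\ the two rules agree for all vertices in $U$ of weight at most $S_1$.

Measure positions from $x_u$. A.a.s.\ all vertices with $|x|\le t$ have weight at most $S_2$, since $t/S_2^2\to0$. The expected number of points with $w\ge S_1$ and $|x|\le t+C_0S_2w$ is $O(1/\omega)$. So a.a.s., both in $G$ and in $\Gamma_1$, every neighbour of a vertex with $|x|\le t$ has weight below $S_1$. It then has $|x|\le t+C_0S_1S_2<n/\omega$. Thus the edges with an endpoint in $[-t,t]$ are the same in the two graphs, and they lie in the window of $u$. The same holds for $v$. The windows are disjoint, so the lower bound follows.

For the upper bound, assume that both exit times are finite. The number of indices $k$ with $S_4\le s_k\le\sqrt{t/3}$ tends to infinity, so a.a.s.\ one of them is good for $\Gamma_1$. The argument for \eqref{eq:exit} gives a vertex $y_1$ of weight above $S_4$ with $d_G(u,y_1)\le\sigma_1(t)+2$. Choose $y_2$ for $v$ in the same way.

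Cover the circle by $O(\omega^8)$ arcs of length $S_4^2$. By Lemma~\ref{lem:cover}(i), with probability $1-O((\log N)^{-1/4})$ a given arc is covered by at most $\sqrt{\log N}$ edges with weights in $[\omega,S_4)$. A.a.s.\ this holds for all the arcs. Fact~\ref{fact:geom}(iii) then gives $d_G(y_1,y_2)=O(\omega^8\sqrt{\log N})=o(\log N)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:threshold}]
Let $\vartheta$ be the probability that the root percolates. Then $\P(d_G(u,v)<\infty)\to\vartheta^2$. For $\kappa\ge2$ this follows from Lemma~\ref{lem:transfer}, and for $\kappa<2$ from Lemmas~\ref{lem:perc} and~\ref{lem:couple}(iii). By the law of large numbers of~\cite{FM} quoted in the introduction, the same probability tends to $c(1,\nu)^2$. Hence $c(1,\nu)=\vartheta$. By Lemma~\ref{lem:perc}, this is positive exactly when $\kappa\ge2$, that is, when $\nu\ge\sqrt2\,\pi$.
\end{proof}

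\begin{proof}[Proof of Theorem~\ref{thm:one}]
By Lemma~\ref{lem:transfer}, a.a.s.\ $d_G(u,v)$ is finite exactly when the roots of $\Gamma_1$ and $\Gamma_2$ both percolate. In that case it equals $\sigma_1(t)+\sigma_2(t)+o(\log N)$, where $\log t=(1+o(1))\log N$. Part (i) follows from Lemma~\ref{lem:lln}, and part (ii) from Lemmas~\ref{lem:low} and~\ref{lem:up}.
\end{proof}

\end{document}
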